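# A short proof of the logarithmic Sobolev inequality for radial measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattiaux, Guillin and Wu bounded the log-Sobolev constant of a rotation-invariant probability measure on $\mathbb R^n$ in terms of the law of its radius. Their proof rests on isoperimetry on the sphere. We give a one-page proof from Gross's Gaussian inequality and Herbst's argument. It yields a stronger bound, with explicit constants, which is optimal up to a universal factor for every radial measure.

## 1. The result

For a probability measure $\eta$, write $\eta(g)=\int g\,d\eta$ and $\operatorname{Ent}_\eta(g)=\eta(g\log g)-\eta(g)\log\eta(g)$. Let $C_P(\eta)$ and $C_{LS}(\eta)$ be the best constants in
$$
\operatorname{Var}_\eta(f)\le C_P(\eta)\,\eta(|\nabla f|^2),\qquad
\operatorname{Ent}_\eta(f^2)\le C_{LS}(\eta)\,\eta(|\nabla f|^2).
$$
Our test functions are bounded and $C^1$, with bounded gradient. By truncation and mollification, the other usual classes give the same constants.

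Let $n\ge2$, and let $\sigma$ be the uniform probability measure on $\mathbb S^{n-1}$. A probability measure $\mu$ on $\mathbb R^n$ is *radial* if it is the image of $\nu\otimes\sigma$ under $(r,\theta)\mapsto r\theta$, for some probability measure $\nu$ on $[0,\infty)$. We assume neither a density nor any convexity. Put
$$
m=\nu(r),\qquad M=\nu(r^2),\qquad K=\max\Big(C_P(\nu),\frac{M}{n-1}\Big).
$$

### Previously known results

The main theorem of Cattiaux, Guillin and Wu [CGW, Theorems 1.1 and 4.5] states that, for a universal constant $c$,
$$
C_P(\mu)\le K, \tag{1}
$$
$$
C_{LS}(\mu)\le c\,\big(C_{LS}(\nu)+m\sqrt K\big). \tag{2}
$$
Inequality (1) is due to Bobkov [Bo] and is elementary. The substance of the theorem is (2). I know of no better bound and no other proof for general radial measures.

More is known under additional hypotheses. For log-concave radial measures, Huet [Hu] proved isoperimetric inequalities, and Bizeul [Bi] showed that $C_{LS}(\mu)$ is at most a constant times the squared subgaussian norm of a coordinate. A recent preprint [OA] announces the analogue of Bizeul's bound for all log-concave measures. Gaussian convolutions of compactly supported radial measures are treated in [BGMZ]. None of these results covers an arbitrary $\nu$.

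### What is new

**Theorem.** *For every radial probability measure $\mu$ on $\mathbb R^n$, $n\ge2$,*
$$
\max\Big(C_{LS}(\nu),\frac{2M}{n}\Big)\ \le\ C_{LS}(\mu)\ \le\ 200\,\Big(C_{LS}(\nu)+\frac Mn\Big). \tag{3}
$$
*For $n\ge3$, the constant $200$ can be replaced by $10n/(n-2)\le30$.*

The upper bound implies (2), even with its second term divided by $\sqrt n$. For the standard Gaussian measure, (2) gives a bound of order $\sqrt n$, whereas (3) gives the correct order $1$.

The proof is also simpler. The proof of (2) in [CGW] has four components:

1. A dimension-free $L^1$ log-Sobolev inequality on the sphere. It comes from an isoperimetric estimate of Ledoux and from the Bobkov–Houdré equivalence between isoperimetric and Sobolev-type inequalities.
2. A weighted estimate along rays, from Herbst's argument.
3. Rothaus's lemma and the Poincaré inequality for $\mu$, used to tighten a defective inequality.
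4. A scaling limit, which removes an inhomogeneous term.

We keep only the second component, and reprove it as Lemma 2. The first is replaced by Gross's inequality applied to one explicit function. The third and fourth disappear, because we split the second moment on each ray into squared mean plus variance. The proof of (3) quotes no functional or isoperimetric inequality on the sphere, not even the spectral gap.

Section 3 proves the upper bound. Section 4 gives the lower bound and deduces the statements of [CGW], including the almost radial version.

## 2. Three textbook facts

All three can be found in [BGL, Chapter 5].

**(G) Gross's inequality [Gr].** If $\gamma$ is the standard Gaussian measure on $\mathbb R^n$, then $\operatorname{Ent}_\gamma(F^2)\le2\gamma(|\nabla F|^2)$ for all $F\in H^1(\gamma)$.

**(E) Entropy duality.** For bounded $g\ge0$,
$$
\operatorname{Ent}_\eta(g)=\sup\{\eta(g\psi):\ \eta(e^\psi)\le1\}.
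$$
This is a consequence of Jensen's inequality. As a supremum of linear functionals, entropy is *subadditive*: the entropy of a sum or integral of nonnegative functions is at most the sum or integral of their entropies.

**(H) Linearization and Herbst's bound.** One always has $C_P\le C_{LS}/2$. If $C_{LS}(\nu)\le L$ with $0<L<\infty$, then $M<\infty$ and
$$
\nu\{r\ge m+t\}\le e^{-t^2/L}\qquad(t\ge0).
$$
The first statement comes from testing on $1+\varepsilon g$. For the second, testing on $e^{\tau r/2}$ (with $r$ truncated) gives $\frac{d}{d\tau}\big[\tau^{-1}\log\nu(e^{\tau r})\big]\le L/4$. One then integrates and applies Markov's inequality.

## 3. Proof of the upper bound

Let $\nabla_S$ denote the gradient on the sphere. Put $\kappa_n=2n/(n-2)$ for $n\ge3$, and $\kappa_2=4\pi^2$. Thus $2\le\kappa_n\le40$.

**Lemma 1 (spheres).** *For $h\in C^1(\mathbb S^{n-1})$ and $\lambda\ge1$,*
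$$
\operatorname{Ent}_\sigma(h^2)\le\frac{\kappa_n}{n\lambda^2}\,\sigma(|\nabla_Sh|^2)+3n(\lambda-1)^2\,\sigma(h^2).
$$

*Proof.* Let $n\ge3$, and let $G$ have law $\gamma$. Set
$$
\varphi(x)=\lambda^{-n/2}e^{(1-\lambda^{-2})|x|^2/4},\qquad F(x)=h(x/|x|)\,\varphi(x),
$$
so that $\varphi^2\gamma$ is the law of $\lambda G$. Radial and tangential directions are orthogonal, so for $x\neq0$,
$$
|\nabla F|^2=\varphi^2\Big(\frac{|\nabla_Sh|^2}{|x|^2}+\frac{(1-\lambda^{-2})^2}{4}\,|x|^2h^2\Big).
$$
Recall that $|G|$ and $G/|G|$ are independent, with $\mathbb E|G|^{-2}=1/(n-2)$ and $\mathbb E|G|^2=n$. Hence $F$, which is $C^1$ off the origin, belongs to $H^1(\gamma)$. Independence also gives
$$
\operatorname{Ent}_\gamma(F^2)=\operatorname{Ent}_\sigma(h^2)+\sigma(h^2)\operatorname{Ent}_\gamma(\varphi^2)\ge\operatorname{Ent}_\sigma(h^2).
$$
So (G) yields
$$
\operatorname{Ent}_\sigma(h^2)\le\frac{2}{(n-2)\lambda^2}\,\sigma(|\nabla_Sh|^2)+\frac n2\Big(\lambda-\frac1\lambda\Big)^2\sigma(h^2). \tag{4}
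$$
The last coefficient is at most $2n(\lambda-1)^2$, which proves the lemma for $n\ge3$.

For $n=2$, use the map $\theta\mapsto e^{i\pi\theta_3}$ from $\mathbb S^2$ to $\mathbb S^1$. It is $\pi$-Lipschitz. It sends uniform measure to uniform measure, because $\theta_3$ is uniform on $[-1,1]$. Applying (4) on $\mathbb S^2$ to $h(e^{i\pi\theta_3})$ gives the required coefficients $2\pi^2/\lambda^2$ and $6(\lambda-1)^2$. $\square$

We may assume $C_{LS}(\nu)<\infty$. Fix any finite $L>C_{LS}(\nu)$.

**Lemma 2 (rays).** *If $u$ is a test function on the line with $\nu(u)=0$, then*
$$
\nu\big((r-m)_+^2\,u^2\big)\le3L^2\,\nu(u'^2).
$$

*Proof.* Let $W=(r-m)_+^2/(2L)$. By (H), $\nu\{e^W>z\}\le z^{-2}$ for $z\ge1$, so $\nu(e^W)\le2$. Apply (E) with $\psi=W-\log2$, and then the log-Sobolev and Poincaré inequalities for $\nu$:
$$
\nu(Wu^2)\le\operatorname{Ent}_\nu(u^2)+(\log2)\,\nu(u^2)\le\tfrac32L\,\nu(u'^2).\qquad\square
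$$

**Proof of the upper bound in (3).** Let $f$ be a test function on $\mathbb R^n$, viewed as the function $f(r\theta)$ of $(r,\theta)$. Let $\nabla_Tf$ be the projection of $\nabla f(r\theta)$ onto $\theta^\perp$, so that $\nabla_Sf=r\nabla_Tf$. Write $\mathbb E$ for integration against $\nu\otimes\sigma$, and set
$$
\mathcal R=\mathbb E(\partial_rf)^2,\qquad \mathcal T=\mathbb E|\nabla_Tf|^2 .
$$
Then $\mathcal R+\mathcal T=\mu(|\nabla f|^2)$.

Split $f$ into its mean on each ray and a remainder:
$$
a(\theta)=\int f(r\theta)\,\nu(dr),\qquad u(r,\theta)=f(r\theta)-a(\theta).
$$
Since $m<\infty$, the function $a$ is $C^1$, with $\nabla_Sa=\nu(r\nabla_Tf)$. By Cauchy–Schwarz,
$$
\sigma(|\nabla_Sa|^2)\le M\,\mathcal T. \tag{5}
$$
On each ray, $\nu(f^2)=a^2+\nu(u^2)$. The definition of entropy and its subadditivity therefore give
$$
\begin{aligned}
\operatorname{Ent}_\mu(f^2)&=\sigma\big(\operatorname{Ent}_\nu(f^2)\big)+\operatorname{Ent}_\sigma\big(a^2+\nu(u^2)\big)\\
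&\le L\,\mathcal R+\operatorname{Ent}_\sigma(a^2)+\nu\big(\operatorname{Ent}_\sigma(u^2)\big).
\end{aligned}\tag{6}
$$

Put $s=\sqrt{M+nL}$. Lemma 1 with $\lambda=1$, together with (5), gives
$$
\operatorname{Ent}_\sigma(a^2)\le\frac{\kappa_ns^2}{n}\,\mathcal T. \tag{7}
$$

For the last term in (6), apply Lemma 1 to $u(r,\cdot)$ with
$$
\lambda=\lambda(r)=1+\frac{(r-m)_+}{s}.
$$
Since $m\le s$, we have $r\le s\lambda$. Also $\nabla_Su=r\nabla_Tf-\nabla_Sa$ and $s^2\ge nL$. Hence
$$
\frac{|\nabla_Su|^2}{\lambda^2}\le2s^2|\nabla_Tf|^2+2|\nabla_Sa|^2,
\qquad
n(\lambda-1)^2\le\frac{(r-m)_+^2}{L}.
$$
Integrate in $r$ and use (5). Then apply Lemma 2 on each ray, where $u$ has mean zero:
$$
\nu\big(\operatorname{Ent}_\sigma(u^2)\big)
\le\frac{4\kappa_ns^2}{n}\,\mathcal T+\frac3L\,\mathbb E\big[(r-m)_+^2u^2\big]
\le\frac{4\kappa_ns^2}{n}\,\mathcal T+9L\,\mathcal R. \tag{8}
$$

Inserting (7) and (8) into (6), and using $\kappa_n\ge2$, we obtain
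$$
\operatorname{Ent}_\mu(f^2)\le10L\,\mathcal R+5\kappa_n\Big(L+\frac Mn\Big)\mathcal T
\le5\kappa_n\Big(L+\frac Mn\Big)\,\mu(|\nabla f|^2).
$$
Letting $L\downarrow C_{LS}(\nu)$ completes the proof. $\blacksquare$

**Sources of the ideas.** The ray average $a$ and estimate (5) are Bobkov's [Bo]. The argument of Lemma 2 is standard and appears in [CGW, Section 4.2]. Lemma 1 is a variant of the known entropy–energy inequality on the sphere [BGL, Chapter 6]. Its proof combines two classical devices: homogeneous extension from the sphere to Gauss space, and dilation in Gross's inequality, as in [Ca]. The step I have not seen elsewhere is the splitting (6), followed by a choice of $\lambda$ that depends on the radius. It makes the error term of Lemma 1 fall only on $u$, where the radial energy controls it.

## 4. Sharpness, and the statements of Cattiaux–Guillin–Wu

**The lower bound in (3).** Let $g$ be a test function on the line. Apply the log-Sobolev inequality for $\mu$ to $g(\sqrt{|x|^2+\varepsilon^2})$, whose gradient has norm at most $|g'|(\sqrt{|x|^2+\varepsilon^2})$. Letting $\varepsilon\to0$ gives $C_{LS}(\nu)\le C_{LS}(\mu)$.

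Next, the Poincaré inequality for smooth odd truncations of $x_1$ gives
$$
M/n=\mu(x_1^2)\le C_P(\mu)\le C_{LS}(\mu)/2 .
$$
This completes the proof of the Theorem.

**Inequality (2).** Assume $C_{LS}(\nu)<\infty$. We have $M=\operatorname{Var}_\nu(r)+m^2\le\frac12C_{LS}(\nu)+m^2$, and $m/\sqrt n\le\sqrt{M/n}\le\sqrt K$. Since $n\ge2$,
$$
\frac Mn\le\frac14C_{LS}(\nu)+\frac{m\sqrt K}{\sqrt n}.
$$
Thus (3) gives
$$
C_{LS}(\mu)\le250\Big(C_{LS}(\nu)+\frac{m\sqrt K}{\sqrt n}\Big), \tag{9}
$$
which implies (2).

Theorem 4.5 of [CGW] has a second form, in which $m$ is replaced by $\big(\inf_{t>0}t^{-1}\log\nu(e^{tr^2})\big)^{1/2}$. By Jensen's inequality this quantity is at least $\sqrt M\ge m$, so the second form follows too.

**Almost radial measures.** Theorem 4.5 of [CGW] also allows the angular law $\sigma$ to be replaced by $p\,\sigma$, where $0<\alpha\le p\le\beta$, at the cost of a factor $\beta/\alpha$. This is the Holley–Stroock argument [HS]. The resulting measure $\mu'$ satisfies $\alpha\mu\le\mu'\le\beta\mu$. In the formula
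$$
\operatorname{Ent}_\eta(g)=\inf_{t>0}\eta\big(g\log(g/t)-g+t\big)
$$
the integrand is nonnegative. Therefore
$$
\operatorname{Ent}_{\mu'}(f^2)\le\beta\operatorname{Ent}_\mu(f^2)\le\frac\beta\alpha\,C_{LS}(\mu)\,\mu'(|\nabla f|^2).
$$
So the upper bounds (3) and (9) hold for $\mu'$ with the extra factor $\beta/\alpha$.

**Inequality (1).** We did not need it, but we include Bobkov's proof for completeness. We may assume $K<\infty$. The first nonzero eigenvalue of the Laplacian on $\mathbb S^{n-1}$ is $n-1$, so (5) gives
$$
\operatorname{Var}_\mu(f)=\sigma\big(\operatorname{Var}_\nu(f)\big)+\operatorname{Var}_\sigma(a)
\le C_P(\nu)\,\mathcal R+\frac{M}{n-1}\,\mathcal T\le K\,\mu(|\nabla f|^2).
$$

**Bounded log-concave measures** [CGW, Theorem 1.2]. Let $\mu$ have density $e^{-V(|x|)}$ with $V$ convex, and support of diameter $D=2R$. Then $M\le R^2$, and $\nu$ has density proportional to $e^{-U}$ on an interval in $[0,R]$, where $U(r)=V(r)-(n-1)\log r$.

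The Bakry–Émery criterion says that $C_{LS}(\nu)\le2/b$ whenever $U-br^2/2$ is convex and $b>0$; see [BL] for a proof by the Prékopa–Leindler inequality. As observed in [CGW], it applies here with $b=(n-1)/R^2$. Hence (3) gives
$$
C_{LS}(\mu)\le200\Big(\frac{2R^2}{n-1}+\frac{R^2}{n}\Big)\le\frac{150\,D^2}{n-1}.
$$
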